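\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}

\begin{document}
\title{The Albanese kernel modulo $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the conjecture of Bloch and Beilinson on zero-cycles holds modulo
every integer. A zero-cycle of degree zero on a normal projective variety over
$\bar\Q$ has trivial Albanese image if and only if, for every $N$, it is
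equivalent to a sum of boundedly many differences of points congruent modulo
$N$. We also show that Albanese equivalence is, stably, the $p$-adic closure of
rational equivalence.
\end{abstract}

\section{Introduction}
Abel's theorem says that a divisor of degree zero on a smooth projective curve
is principal exactly if it vanishes in the Jacobian. For a normal projective
variety $X$ over an algebraically closed field, the failure of this statement
is measured by
$$T(X)=\ker\big(\alb_X:H_0^S(X,\Z)^0\to\Alb_X\big).$$
Here $H_0^S$ is Suslin homology, which is the Chow group $CH_0$ if $X$ is
smooth. Mumford \cite{Mu} showed that $T(X)$ is very large for a complex
surface with $p_g>0$. Rojtman \cite{Ro} showed that it is torsion free for
smooth $X$ in characteristic zero, and this was extended to normal schemes by
Barbieri-Viale and Kahn \cite{BK} and by Geisser \cite{Ge}.

Over $\bar\Q$, Bloch and Beilinson conjecture that $T(X)=0$ \cite{Be}; this is
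the expectation with which \cite{Ge} ends. It holds whenever it holds over
$\C$, which is asserted for all surfaces with $p_g=0$ in the preprint
\cite{OAI}. We know of no published proof for any surface with $p_g>0$. There
is infinitesimal evidence: by work of Bloch \cite{Bl} and Green and Griffiths
\cite{GG}, the tangent space to $CH_0$ of a surface is
$H^2(X,\Omega^1_{X/\Q})$, and over $\bar\Q$ this is the tangent space to
$\Alb_X$. In this paper we pass from tangent vectors to actual cycles, and
prove the conjecture up to arbitrary congruences.

\begin{theorem}\label{global}
Let $X\subseteq\mathbb P^M$ be a normal projective variety over $\bar\Q$, and
let $z\in H_0^S(X,\Z)^0$. Then $\alb_X(z)=0$ if and only if there is an integer
$n$ such that, for every $N\ge1$, one can write
$$z=\sum_{i=1}^n\big([x_i]-[y_i]\big),\qquad
x_i,y_i\in X(\bar\Q),\quad x_i\equiv y_i \bmod N.$$
One can require in addition that $x_i$ and $y_i$ be arbitrarily close at all
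archimedean places.
\end{theorem}

The conjecture says that one can take $x_i=y_i$. We do not prove this: our
points depend on $N$. Theorem \ref{global} does determine the Albanese kernel
unconditionally, in terms of rational equivalence and congruences alone. At a
single place we obtain honest limits.

\begin{theorem}\label{local}
Let $X$ and $z$ be as above, let $v$ be a place of $\Q$, and embed $\bar\Q$
into $K=\bar\Q_v$. Then $\alb_X(z)=0$ if and only if there are
$x_1,\dots,x_n\in X(K)$ and sequences $y_{i,\nu}\to x_i$ in $X(K)$ such that
$$z=\sum_{i=1}^n\big([x_i]-[y_{i,\nu}]\big)\quad\text{in }H_0^S(X_K,\Z)
\text{ for all }\nu.$$
\end{theorem}

Thus two effective cycles $\alpha,\beta$ of the same degree have the same
Albanese image exactly if, for some effective $\gamma$ over $K$, the cycle
$\alpha+\gamma$ is a limit of effective cycles equivalent to $\beta+\gamma$.
It follows that no continuous invariant detects Mumford's cycles:

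\begin{corollary}\label{hausdorff}
Let $X$ be as above and let $\Omega=\C_p$ or $\C$. Every homomorphism from
$H_0^S(X_\Omega,\Z)$ to a Hausdorff topological group which is continuous on
$X(\Omega)$ vanishes on $T(X_\Omega)$.
\end{corollary}

For smooth complex varieties, the closure of rational equivalence in the
complex topology is known to be Albanese equivalence \cite[Cor.~6.3]{Hu}. The
new content lies at the finite places and in their combination. A standard
source of density over $\C$, the torsion values of sections of abelian
schemes, is not available $p$-adically \cite{LZ}.

The idea of the proof is as follows. Three curves through a point open up into
a small triangle, whose sides add up to the zero cycle. This gives a path
$\kappa(u)$ through the origin in a family of products of Jacobians, all of
whose points vanish in $CH_0$. By Rojtman's theorem, after removing the
Albanese part, so do all rational multiples of these points. If
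$|\lambda|_v\to\infty$, then $\lambda\kappa(c/\lambda)$ tends to
$\exp(c\dot\kappa)$. It remains to show that there are enough triangles, which
is a concrete form of the infinitesimal statement of \cite{GG}. We prove it
directly in Section 2, take limits in Section 3, and combine the places in
Section 4. Section 5 shows that normality is needed.

\medskip
Notation: We put $k=\bar\Q$. Varieties are irreducible. For an absolute value
$w$ and points $x,y$ of $\mathbb P^M$, let
$$\dist_w(x,y)=\frac{\max_{i,j}|x^{(i)}y^{(j)}-x^{(j)}y^{(i)}|_w}
{\max_i|x^{(i)}|_w\cdot\max_j|y^{(j)}|_w}.$$
We write $x\equiv y\bmod N$ if $\dist_w(x,y)\le|N|_w$ for all finite places $w$
of $k$, that is, if $x$ and $y$ agree in $\mathbb P^M(\bar\Z/N)$.

\section{Triangles}
Let $S$ be a smooth projective surface over $k$, let $L$ be very ample, and let
$B\subseteq|L|$ be the open set of smooth curves. By Bertini's theorem, at each
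point of $S$ all but finitely many directions are tangent to a curve in $B$.
For $C\in B(k)$ with Jacobian $J_C$, a tangent vector $\tau$ to $C$ defines by
evaluation an element $\partial\tau$ of $\Lie J_C=H^0(C,\Omega^1)^*$.

A {\it triangle} is an element
$$\partial\tau_1+\partial\tau_2+\partial\tau_3\in
\bigoplus_{C\in B(k)}\Lie J_C,$$
where $C_1,C_2,C_3\in B(k)$ pass through a point $x$ with distinct tangent
lines, $\tau_i\in T_xC_i$, and $\tau_1+\tau_2+\tau_3=0$ in $T_xS$.

\begin{proposition}\label{triangles}
The kernel of $\bigoplus_{C\in B(k)}\Lie J_C\to\Lie\Alb_S$ is spanned by
triangles.
\end{proposition}

We use that $k$ is algebraic over $\Q$ in the following lemma.

\begin{lemma}\label{lines}
Let $\alpha,\beta:k^2\to k$ be arbitrary functions, and put
$\eta=\alpha\,ds+\beta\,dt$. Suppose that, for some $e$, the restriction of
$\eta$ is a polynomial form of degree at most $e$ on every line with direction
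$(1,0)$, $(0,1)$ or $(1,1)$, and on every line in a dense open subset of the
dual plane. Then $\alpha$ and $\beta$ are polynomials.
\end{lemma}

\begin{proof}
The group ring $\Z[k^2]$ acts on functions by translation. Let $I$ be its
augmentation ideal, and let $I_1,I_2,I_3$ be the ideals generated by the
elements $[h]-1$ with $h$ in the three given directions. Any two of the $I_j$
have sum $I$. By hypothesis,
$$I_1^{e+1}\alpha=I_2^{e+1}\beta=I_3^{e+1}(\alpha+\beta)=0,$$
hence also $I_2^{e+1}I_3^{e+1}\alpha=0$. Since
$$I^{4e+2}\subseteq(I_1^{e+1}+I_2^{e+1})(I_1^{e+1}+I_3^{e+1})
\subseteq I_1^{e+1}+I_2^{e+1}I_3^{e+1},$$
the function $\alpha$ is killed by $I^{4e+2}$, and similarly so is $\beta$.

Let $F\subset k$ be a number field. A $k$-valued function on the
$\Q$-vector space $F^2$ which is killed by a power of $I$ is a polynomial in
$\Q$-linear coordinates. Indeed, its highest non-zero difference is symmetric
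and multi-additive, hence $\Q$-multilinear, and one concludes by induction. The
embeddings $\sigma:F\to k$ form a basis of $\operatorname{Hom}_\Q(F,k)$. So on
$F^2$, the functions $\alpha$ and $\beta$ are polynomials in the independent
variables $\sigma s,\sigma t$. Write $\nabla_\sigma$ for the gradient in
$(\sigma s,\sigma t)$.

Let $y,u\in F^2$ be such that the line $y+ku$ lies in the given open set. The
function $r\mapsto u_1\alpha(y+ru)+u_2\beta(y+ru)$ is a polynomial in $r$. As a
polynomial in the $\sigma r$, it therefore involves only the inclusion
$\sigma=\mathrm{id}$. Differentiating with respect to any other $\sigma r$
gives
$$u_1\,\langle\sigma u,\nabla_\sigma\alpha(y)\rangle+
u_2\,\langle\sigma u,\nabla_\sigma\beta(y)\rangle=0.$$
The admissible pairs $(y,u)$ are Zariski dense in $F^4\otimes_\Q k$. Hence this
is a polynomial identity, in which $u$ and $\sigma u$ are independent
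variables. It follows that $\nabla_\sigma\alpha=\nabla_\sigma\beta=0$. Thus
$\alpha$ and $\beta$ are given on $F^2$ by polynomials in $s,t$. These are
determined by their values on $\Q^2$, so they do not depend on $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{triangles}]
Triangles clearly lie in the kernel. A linear form on the direct sum is a
family of regular forms $\omega_C$, and $(\Lie\Alb_S)^*=H^0(S,\Omega^1)$. We
have to show that a family which kills all triangles is the restriction of a
global form.

At a point $x$, the forms $\omega_C$ on any three pairwise transversal curves
come from one covector. Let $\omega_x$ be the covector determined by two fixed
transversal curves through $x$. It induces $\omega_C(x)$ on every curve
transversal to both. Comparing an arbitrary $C\ni x$ with two general curves
through $x$, we see that it induces $\omega_C(x)$ for all $C\in B(k)$
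through $x$.

Three general sections of $L$ define a finite map $f:S\to\mathbb P^2$. Call a
line good if its preimage is smooth. Choose affine coordinates $s,t$ such that
in each of the three directions of Lemma \ref{lines} only finitely many lines
are not good. Let $\delta\in k[s,t]$ be a non-zero polynomial vanishing on
these lines and on the branch locus. For a regular function $g$ on
$f^{-1}(\mathbb A^2)$, put
$$\eta_g(y)=\delta(y)\sum_{f(x)=y}g(x)\,(df_x^*)^{-1}\omega_x$$
if $\delta(y)\ne0$, and $\eta_g(y)=0$ otherwise. On a good line $\ell$ with
preimage $C$, the restriction of $\eta_g$ is
$\delta\cdot\operatorname{Tr}_{C/\ell}(g\omega_C)$. This form is regular on the
affine line, and its pole at infinity is bounded in terms of $\delta$ and $g$.
On the exceptional lines in the three directions, $\eta_g$ vanishes. By Lemma
\ref{lines}, $\eta_g$ is a polynomial form.

Choose such functions $g_i$ forming a basis of $k(S)$ over $k(s,t)$, with dual
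basis $g_i^*$ for the trace. The rational form
$\tilde\omega=\sum_ig_i^*f^*(\eta_{g_i}/\delta)$ takes the value $\omega_x$ at
all $x$ in a dense open set. Hence it restricts to $\omega_C$ on every curve
$C\in B(k)$ meeting this set. If $\tilde\omega$ had a pole, so would its
restriction to a general curve through a general point of the polar divisor.
So $\tilde\omega$ is regular. Using two general curves through an arbitrary
point $x$, we get $\tilde\omega_x=\omega_x$, and hence
$\tilde\omega|_C=\omega_C$ for all $C$.
\end{proof}

\noindent{\bf Remark:} Lemma \ref{lines} is false over $\C$. For a derivation
$D\neq0$ of $\C$, the form $D(s)\,dt-D(t)\,ds$ restricts to
$-(sD\lambda+D\mu)\,ds$ on the line $t=\lambda s+\mu$. This reflects the term
$\Omega^1_{\C/\Q}$ in \cite{GG}.

\section{Limits of rational equivalences}
Keep $S,L,B$ as above. Let $\J\to B$ be the family of Jacobians, and let
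$\mathcal P$, with fibres $P_C$, be the abelian subscheme which is the
connected component of the kernel of $\alb:\J\to\Alb_S\times B$. For any
algebraically closed field $K\supseteq k$, pushing divisors forward gives
$$\iota:\J(K)\to CH_0(S_K),$$
additive on each fibre. We extend $\iota$ to the products $\J^r\to B^r$ by
summation. It maps $\mathcal P^r(K)$ to $T(S_K)$, and {\it $T(S_K)$ is torsion
free} by Rojtman's theorem \cite{Ro}.

\begin{lemma}\label{reduction}
Let $X$ be a normal projective variety over $k$ and $0\ne z\in T(X)$. There are
$S$, $L$, a morphism $S\to X$, a curve $C\in B(k)$ and a point $a\in P_C(k)$
such that $z$ is the image of $\iota(a)$.
\end{lemma}

\begin{proof}
Extend a projective resolution $X_0\to X$ to a proper hypercover by smooth
projective schemes, and let $d$ be the difference of the two face maps
$X_1\to X_0$. As $X$ is normal, the Albanese schemes satisfy
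$\A_X(k)=\A_{X_0}(k)/d\A_{X_1}(k)$, by \cite[Thm.~1.2 and the proof of
Thm.~1.1]{Ge}. Lift $z$ to $z_0\in CH_0(X_0)$. Since
$CH_0(X_1)\to\A_{X_1}(k)$ is onto, we can change $z_0$ by an element of
$d\,CH_0(X_1)$, which vanishes on $X$, so that $z_0\in T(X_0)$.

By Abel's theorem, $\dim X_0\ge2$. By the theorems of Bertini and Lefschetz,
$z_0$ is supported on a smooth surface $S\subseteq X_0$ with
$\Alb_S\cong\Alb_{X_0}$, and on a smooth very ample curve $C\subset S$. It
defines a point of $\ker(J_C\to\Alb_S)$. This group is the sum of $P_C$ and a
finite group, and $\iota$ kills the latter by Rojtman's theorem.
\end{proof}

\subsection{Opening the triangles}
Fix $C\in B(k)$. If a path $\kappa$ in an abelian scheme meets the zero section
at a point $o$, we write $\dot\kappa$ for its derivative at $o$ modulo the
tangent space of the zero section. It lies in the Lie algebra of the fibre.

\begin{lemma}\label{paths}
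There are curves $C_1=C,C_2,\dots,C_r\in B(k)$, smooth connected pointed curves
$(U_j,o)$, and morphisms $\kappa_j:U_j\to\G:=\mathcal P^r$ for $1\le j\le l$,
such that, with $G=\prod_iP_{C_i}$:
\begin{enumerate}
\item $\kappa_j(o)=0\in G$, and $\iota\kappa_j(u)=0$ for all geometric points
$u$ of $U_j$;
\item the span of the $\dot\kappa_j$ in $\Lie G$ contains $\Lie P_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{triangles}, $\Lie P_C$ lies in the span of finitely many
triangles. Let $C_1,\dots,C_r$ be $C$ and the curves occurring in them.
Consider one such triangle, at a point $x$, with curves $E_1,E_2,E_3$. Move
$E_3$ in a pencil $E_3(u)$ not having $x$ as a base point. On an \'etale
neighbourhood $(U,o)$ of $u=0$, the curve $E_3(u)$ is smooth and there are
sections $p_i(u)\in E_i\cap E_3(u)$ with $p_i(o)=x$, for $i=1,2$. Put
$$\kappa'(u)=\big(p_1(u)-x,\ x-p_2(u),\ p_2(u)-p_1(u)\big)
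\in J_{E_1}\times J_{E_2}\times J_{E_3(u)},$$
and give it the component $0\in J_{C_i}$ for the remaining curves. Clearly
$\iota\kappa'=0$. The vectors $\dot p_1,-\dot p_2,\dot p_2-\dot p_1$ are
non-zero, are tangent to $E_1,E_2,E_3$, and have sum zero. Such triples are
unique up to a scalar, so the given triangle is a multiple of $\dot\kappa'$.

It remains to project to $\mathcal P$. Let $\rho:\Pic^0_S\times B\to\J$ be the
restriction. Then $\iota\rho(\xi)=c_1(\xi)c_1(L)$ is independent of the curve,
and $\alb\circ\rho$ is an isogeny by the hard Lefschetz theorem. Choose
$\psi:\Alb_S\to\Pic^0_S$ and $h\ge1$ with $\alb\circ\rho\circ\psi=h$. The map
$\pi=h-\rho\circ\psi\circ\alb$ sends $\J$ to $\mathcal P$, and is
multiplication by $h$ on $\mathcal P$. For $\kappa=\pi\kappa'$ we have
$$\iota\kappa=h\,\iota\kappa'-c_1\big(\psi(\alb\iota\kappa')\big)c_1(L)=0,$$
which is 1. Applying $\pi$ to the span of the triangles gives 2.
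\end{proof}

\subsection{Division}
Let $\Sigma$ be a finite set of places of $\Q$, and let $R\ge2$ be divisible by
the primes in $\Sigma$. Then
$$\lambda_\nu=(R^{2\nu}+1)/R^\nu\quad\text{satisfies}\quad
|\lambda_\nu|_v\to\infty\ \text{ for all }v\in\Sigma.$$
For $m\ge1$, consider the pairs $(u,t)$, with $u\in U_j$ and $t$ in the fibre
of $\G$ containing $\kappa_j(u)$, such that
$$mR^\nu\,t=(R^{2\nu}+1)\,\kappa_j(u).$$
They form a finite \'etale cover of $U_j$. Let $Z_j(m,\nu)$ be its connected
component containing $(o,0)$. We denote its points simply by $t$. Rojtman's
theorem gives
\begin{equation}\label{vanish}
\iota(t)=0\quad\text{for all geometric points $t$ of }Z_j(m,\nu).
\end{equation}

\begin{proposition}\label{limit}
Let $a\in P_C(k)$. There is an $m\ge1$ with the following property. For every
embedding $k\to K=\bar\Q_v$ with $v\in\Sigma$, every infinite sequence of
integers $\nu\to\infty$ has a subsequence along which there are points
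$t_{j,\nu}\in Z_j(m,\nu)(K)$ converging in $\G(K)$ to points $a_j\in G(K)$ with
$$a_1+\dots+a_l-a\in G[m].$$
\end{proposition}

\begin{proof}
Let $u$ be a local parameter of $U_j$ at $o$, and trivialize the Lie algebra of
$\G$ along $U_j$ near $o$. The fibrewise exponential $\exp_u(\xi)$ is given by
convergent power series for $|u|,|\xi|\le\varepsilon$, for some
$\varepsilon>0$. For finite $v$ it is a homomorphism on this ball. For infinite
$v$ it is a homomorphism defined for all $\xi$. For small $u$ we have
$$\kappa_j(u)=\exp_u(\ell_j(u)),\qquad
\ell_j(u)=u\dot\kappa_j+O(u^2),\qquad|\ell_j(u)|\le A|u|,$$
with $\ell_j$ a convergent power series and $A$ a constant.

Let $c\in K$, with $|c|\le\varepsilon/A$ if $v$ is finite. For large $\nu$,
$$u\longmapsto\exp_u\big(\lambda_\nu\ell_j(u)\big)$$
is an analytic section, rigid analytic if $v$ is finite, of the above cover
with $m=1$ over the disc $|u|\le|c/\lambda_\nu|$. It passes through $(o,0)$ and
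the disc is connected, so it lies in $Z_j(1,\nu)$. As $\nu\to\infty$, its value
at $u=c/\lambda_\nu$ tends to $\exp_o(c\dot\kappa_j)\in G(K)$.

By Lemma \ref{paths}, there are linear forms $c_j$ on $\Lie P_C$ with
$\xi=\sum_jc_j(\xi)\dot\kappa_j$. All our data are defined over a number field
$F$. At a finite place, the points of $P_C$ over the completion of $F$ form a
profinite group. Hence there is an $m$ such that $ma=\exp(\xi)$ with
$\xi\in\Lie P_C\otimes K$ and all $|c_j(\xi)|\le\varepsilon/A$. One $m$ serves
for the finitely many embeddings of $F$ above the finite places of $\Sigma$.
At an infinite place, $\exp$ is onto and there is no condition on $\xi$.

We thus have points of $Z_j(1,\nu)$ converging to
$b_j=\exp_o(c_j(\xi)\dot\kappa_j)$, with $\sum_jb_j=ma$. The map
$Z_j(m,\nu)\to Z_j(1,\nu)$, $t\mapsto mt$, is a morphism of connected finite
\'etale covers, hence onto. Let $t_{j,\nu}$ be preimages of our points. As
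multiplication by $m$ on $\G$ is finite \'etale, a subsequence converges to
points $a_j$ with $ma_j=b_j$.
\end{proof}

\subsection{Divisors}
Choose a power $L^b$ whose degree $e$ on the curves of $B$ is at least
$2g(C)+3$. Let $Y$ be the variety of tuples $(E;x_1,\dots,x_e)$, with $E\in B$
and distinct points $x_i\in E$. Consider
$$q:Y\to\J,\qquad(E;x_1,\dots,x_e)\mapsto
\mathcal O_E(x_1+\dots+x_e)\otimes L^{-b}.$$
This is an \'etale map to the relative symmetric power, followed by a
projective bundle, so it is smooth. Its fibres are the varieties of ordered
reduced divisors in very ample complete linear systems. They are non-empty, and
they are irreducible because the monodromy on a hyperplane section of a curve
is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. In $CH_0(S_K)$ we have
\begin{equation}\label{class}
[x_1]+\dots+[x_e]=\iota q(E;x_1,\dots,x_e)+b\,c_1(L)^2 .
\end{equation}
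We also write $q$ for the map $Y^r\to\J^r$. Being smooth and onto, it has
continuous local sections on $\bar\Q_v$-points. So convergent sequences lift to
convergent sequences.

\begin{proof}[Proof of Theorem \ref{local}]
If $z$ has the stated form, then $\alb_X(z)=0$ by continuity. Conversely, by
Lemma \ref{reduction} we may assume that $X=S$ and $z=\iota(a)$. Take
$t_{j,\nu}\to a_j$ from Proposition \ref{limit}, and lift these sequences to
$Y^r$. We obtain $n=lre$ convergent sequences $y_{i,\nu}\to x_i$ in $S(K)$. By
\eqref{class} and \eqref{vanish},
$$\sum_i\big([x_i]-[y_{i,\nu}]\big)=\sum_j\big(\iota(a_j)-\iota(t_{j,\nu})\big)
=\iota\Big(\sum_ja_j\Big).$$
This equals $\iota(a)$, since $\iota$ kills $G[m]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hausdorff}]
Call the homomorphism $\phi$. Letting $\nu\to\infty$ in Theorem \ref{local}
shows that $\phi$ kills the image of $T(X)$. For each $n$, the tuples
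$(x_i,y_i)$ with $\alb_X\sum([x_i]-[y_i])=0$ form a closed subset
$W\subseteq X^{2n}$ defined over $k$. The set $W(k)$ is dense in $W(\Omega)$,
as one sees by resolving $W$ and using \'etale coordinates. The continuous
function on $W(\Omega)$ defined by $\phi$ vanishes on $W(k)$, hence everywhere.
\end{proof}

\section{Congruences}
The torsion point in Proposition \ref{limit} depends on the place, and its
order depends on $\Sigma$. We remove it with a bounded number of further terms.

\begin{lemma}\label{monodromy}
Let $E\in B(k)$, $g=\dim P_E$ and $m\ge1$. There are an integer $m'$ and points
$\sigma_1,\dots,\sigma_{2g}\in P_E[m']$ such that every element of $P_E[m]$ is
of the form $\sum_i(\sigma_i'-\sigma_i)$, where $\sigma_i'\in P_E[m']$ lies on
the same connected component of $\mathcal P[m']$ as $\sigma_i$.
\end{lemma}

\begin{proof}
We may work over $\C$. The torsion of $P_E$ is $H/\Lambda$, where
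$\Lambda=H_1(P_E,\Z)$ and $H=\Lambda\otimes\Q$ is the kernel of
$H_1(E,\Q)\to H_1(S,\Q)$. By Lefschetz theory \cite[Ch.~2, 3]{Vo}, $H$ has a
basis of vanishing cycles $\delta_1,\dots,\delta_{2g}$, the intersection form
is non-degenerate on $H$, and the monodromy of $B$ contains the maps
$T_i:x\mapsto x+\langle x,\delta_i\rangle\delta_i$. Choose $\mu\ge1$ with
$\frac1m\Lambda\subseteq\frac1\mu\sum_i\Z\delta_i$, and $\sigma_i\in H$ with
$\langle\sigma_i,\delta_i\rangle=1/\mu$. Then
$T_i^j\sigma_i-\sigma_i=\frac j\mu\delta_i$ for all $j\in\Z$, and the lemma
follows.
\end{proof}

We use the following consequence of a theorem of Moret-Bailly
\cite[Thm.~1.3]{MB}.

\begin{theorem}[Moret-Bailly]\label{mb}
Let $V$ be a smooth, geometrically irreducible variety over a number field
$F\subset k$. For each $v$ in a finite set of places of $F$, let
$O_v\subseteq V(\bar F_v)$ be non-empty, open and Galois stable. Then there is
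a point of $V(k)$ which is mapped into $O_v$ by every $F$-embedding
$k\to\bar F_v$, for each of these $v$.
\end{theorem}

(One applies \cite{MB} to $O_v\cap V(F'_v)$, for a finite Galois extension
$F'_v/F_v$ such that this set is non-empty.)

\begin{proof}[Proof of Theorem \ref{global}]
Suppose first that $z$ has the stated form for all $N$. An Albanese map
$X\to\Alb_X$ extends, away from finitely many primes, to a morphism from the
closure of $X$ in projective space to an abelian scheme. Taking $N$ prime, we
see that $\alb_X(z)$ reduces to zero above almost all primes. Hence it is zero.

Conversely, let $0\ne z\in T(X)$, and take $S\to X$, $C$ and $a$ as in Lemma
\ref{reduction}. With $r,l,e$ as in Section 3 and $g=\dim P_C$, put
$$n=re(l+2g).$$
Let $\Sigma$ be any finite set of places of $\Q$, and let $\varepsilon>0$. We
show that $z=\sum_{i=1}^n([x_i]-[y_i])$ with $\dist_w(x_i,y_i)<\varepsilon$ for
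all places $w$ of $k$ above $\Sigma$. This gives the theorem, on taking
$\varepsilon\le1/N$ and letting $\Sigma$ consist of $\infty$ and the primes
dividing $N$.

Let $m$ be given by Proposition \ref{limit}, and put $Z_j=Z_j(m,\nu)$ for
$j\le l$. Apply Lemma \ref{monodromy} to each factor of $G$ and take products.
We get torsion points $\sigma_1,\dots,\sigma_{2g}\in G$ and smooth varieties
$Z_{l+i}\subset\G$ through $\sigma_i$, consisting of torsion points, such that
\begin{equation}\label{torsion}
G[m]\subseteq\Big\{\sum_i(\sigma_i'-\sigma_i)\ :\ \sigma_i'\in G\cap Z_{l+i}\Big\}.
\end{equation}
By \eqref{vanish} and Rojtman's theorem, $\iota$ vanishes on all
$Z_1,\dots,Z_{l+2g}$.

Let $V_\nu$ be the scheme of tuples
$(a_j,t_j,\mathbf x_j,\mathbf y_j)_{1\le j\le l+2g}$, with $a_j\in G$,
$t_j\in Z_j$ and $\mathbf x_j,\mathbf y_j\in Y^r$, such that
$$q(\mathbf x_j)=a_j,\qquad q(\mathbf y_j)=t_j,\qquad
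\sum_ja_j=a+\sum_i\sigma_i.$$
It is smooth over $G^{l+2g-1}\times\prod_jZ_j$ with geometrically irreducible
fibres, so it is a smooth variety. The points of $S$ making up the
$\mathbf x_j$ and the $\mathbf y_j$ have images $x_1,\dots,x_n$ and
$y_1,\dots,y_n$ in $X$. By \eqref{class}, at every $k$-point of $V_\nu$ the
class $\sum_i([x_i]-[y_i])$ is the image of $\iota(a+\sum_i\sigma_i)=\iota(a)$,
that is, $z$.

Choose a number field $F$ over which the preceding data, including the
$\sigma_i$, are defined. Each $Z_j$ is a connected component containing an
$F$-point, so all $V_\nu$ are defined over $F$. For a place $v$ of $F$ above
$\Sigma$, the set
$$O_{v,\nu}=\{\dist_v(x_i,y_i)<\varepsilon\text{ for all }i\}
\subseteq V_\nu(\bar F_v)$$
is open and Galois stable. By Theorem \ref{mb}, it suffices to find one $\nu$
for which all these sets are non-empty.

Fix an $F$-embedding $k\to\bar F_v$ for each $v$. Passing successively to
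subsequences, we may assume that the conclusion of Proposition \ref{limit}
holds for all of them. For a given $v$ we then have $t_{j,\nu}\to a_j$ for
$j\le l$, and by \eqref{torsion} we can write
$$a-\sum_{j\le l}a_j=\sum_i(\sigma_i'-\sigma_i).$$
Put $a_{l+i}=t_{l+i,\nu}=\sigma_i'$. Then $\sum_ja_j=a+\sum_i\sigma_i$. Lift
each sequence $t_{j,\nu}\to a_j$ to a sequence
$\mathbf y_{j,\nu}\to\mathbf x_j$ in $Y^r(\bar F_v)$. The resulting point of
$V_\nu$ lies in $O_{v,\nu}$ for all large $\nu$ in our subsequence.
\end{proof}

\noindent{\bf Remark:} The analogue of Theorem \ref{global} is false over the
algebraic closure of $\C(t)$, with congruences modulo powers of $t$. For a
smooth complex surface, specialization at $t=0$ kills differences of congruent
points and is the identity on constant classes. By Mumford's theorem, the
Albanese kernel contains non-zero constant classes if $p_g>0$.

\section{Curves}
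Normality cannot be dropped, even for curves. We use the curve of
\cite[\S4]{Ge}, obtained from an elliptic curve $E$ by identifying the origin
with a point $P$ of infinite order. For this curve $X$ one has $\Alb_X=0$ and
$H_0^S(X,\Z)^0=E(k)/\Z P$.

Let $E$ and $P$ be defined over a number field $F$, and choose $Q\in E(k)$ and
$\sigma\in\operatorname{Gal}(k/F)$ with $\sigma Q\ne Q$. Above almost all
primes, two points of $E$ with the same reduction on $X$ have reductions on $E$
which differ by a multiple of $P$. Suppose that the class of $Q$ were, for
every $N$, a sum of differences of points congruent modulo $N$. Then above
almost all primes the reduction of $Q$ would be a multiple of that of $P$,
hence fixed by Frobenius. By Chebotarev's theorem, $\sigma Q-Q$ would reduce to
zero above infinitely many primes, which is absurd.

For smooth curves, Theorem \ref{global} and Abel's theorem show that a non-zero
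class is never a sum of differences of congruent points for all $N$. In higher
dimension this leads to the following problem.

\medskip
\noindent{\bf Question:} Let $X$ be a smooth projective variety over $\bar\Q$,
let $n\ge1$, and let $0\ne z\in CH_0(X)$. Is there an $N$ such that $z$ is not
a sum of $n$ differences of points congruent modulo $N$?

\medskip
By Theorem \ref{global}, a positive answer for all $z$ and $n$ is equivalent to
the conjecture $T(X)=0$.

\end{document}
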